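\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Volatility-stabilized markets with common noise]{Laplace transforms and the mean-field limit of volatility-stabilized markets with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuchiero and Huber showed that the empirical measure of a volatility-stabilized market with common noise converges, as the number of companies grows, to the pathwise unique solution of a degenerate, non-linear SPDE. We give a short proof based on finite-dimensional It\^o calculus and the Laplace transform. The solution is explicit: it is the law of a square-root diffusion, dilated by a geometric Brownian motion. Uniqueness follows from one identity for the squared difference of two Laplace transforms. Convergence follows because the particles almost conserve a family of exponential moments. The proof does not need the additional moment conditions of the original theorem, and it determines exactly which subsequences converge almost surely.
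\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the market weights of the companies in a large equity market are plotted against their ranks, one obtains a curve whose shape has changed little over many decades. These \emph{capital distribution curves} are a central object of \emph{stochastic portfolio theory} \cite{F02}, and the \emph{volatility-stabilized markets} of Fernholz and Karatzas \cite{FK05} are among its most tractable models. Cuchiero and Huber \cite{CH24} made the stocks in these models correlated by adding a common noise. After a rescaling of time, their $N$ capitalizations follow
\begin{equation}\label{eq:X}
\dd X_i=\beta Z_N\dd t+\sqrt{\alpha X_iZ_N}\dd W^i+\sqrt{1-\frac{\alpha}{N}}\,X_i\dd W^0,
\qquad Z_N:=\frac1N\sum_{j=1}^N X_j,
\end{equation}
where $W^0,W^1,\dots$ are independent Brownian motions. The main theorem of \cite{CH24} states that the empirical measure $\rho^N_t:=\frac1N\sum_{i=1}^N\delta_{X_i(t)}$ converges to the pathwise unique solution of
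\begin{equation}\label{eq:SPDE}
\dd\rho_t=\Big(\frac\alpha2\langle\rho_t,x\rangle\,\partial_x^2(x\rho_t)+\frac12\partial_x^2(x^2\rho_t)-\beta\langle\rho_t,x\rangle\,\partial_x\rho_t\Big)\dd t-\partial_x(x\rho_t)\dd W^0_t .
\end{equation}
Their proof establishes tightness on path space and identifies the limit points after a Skorokhod representation. It obtains uniqueness from coercivity estimates in two scales of weighted Sobolev spaces, and then returns to the original probability space by a Yamada--Watanabe argument.

The aim of this article is to prove the same theorem without any of these steps. We rely on three observations.
\begin{itemize}
\item The solution can be written down. It is the time-$t$ law $\nu_t$ of a square-root diffusion with mean one, dilated by a geometric Brownian motion.
\item Let $D_t(u)$ be the difference of the Laplace transforms of two solutions. Up to a non-positive term, the drift of $D_t(u)^2/u^2$ is an exact derivative in $u$. Integrating over $u$ gives uniqueness.
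\item The normalized particles $X_i/Z_N$ do not feel the common noise. Their empirical measure conserves a family of exponential moments up to an error of order $N^{-1/2}$, and these moments determine $\nu_t$. This gives convergence, path by path and uniformly in time.
\end{itemize}

Besides \cite{CH24}, the closest work is that of Shkolnikov \cite{S13}. He treated the model without common noise, using tightness and PDE arguments, and represented the limit by a time-changed squared Bessel process. Our formula for the limit is his, with an additional random dilation. The market weights $X_i/(NZ_N)$ form a Wright--Fisher diffusion, see Pal \cite{P11}. It is already noted in \cite{CH24} that the common noise leaves them unchanged and that $\langle\rho_t,x\rangle$ is a geometric Brownian motion. Solving a square-root diffusion through its Laplace transform and a Riccati equation goes back to Feller \cite{F51} and underlies the theory of affine processes \cite{DFS03}. Weighted distances between transforms of measures are a standard device in kinetic theory \cite{GTW95}; for deterministic Fokker--Planck equations of wealth distribution see \cite{TT17,AT25}. For other stochastic Fokker--Planck equations, uniqueness has been obtained by $H^{-1}$ estimates \cite{HL17} and by duality with a backward SPDE \cite{CG19}. Cuchiero and M\"oller \cite{CM25} study a class of McKean--Vlasov equations containing the one associated with \eqref{eq:SPDE}, but not the particle limit. We are not aware of a proof of the theorem other than that of \cite{CH24}. The argument below uses no result of the papers just listed.

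\subsection{Notation}
\begin{itemize}
\item We set $\R_+:=[0,\infty)$, $\R_{++}:=(0,\infty)$ and $\langle\mu,f\rangle:=\int f\dd\mu$. Inside such a pairing, $x$ stands for the identity function.
\item $M_1(E)$ is the set of probability measures on $E\subseteq\R_+$ with finite mean. It carries the Wasserstein-$1$ distance $d_1$, and $C([0,T],M_1(\R_+))$ carries the corresponding uniform distance.
\item For $s>0$, $\theta_s\mu$ is the image of $\mu$ under the dilation $x\mapsto sx$.
\item $\mathcal S_0$ consists of the Schwartz functions $\varphi$ on $\R$ with $\varphi(0)=0$.
\item $[M]$ and $[M,M']$ denote quadratic variation and covariation.
\end{itemize}
Constants $C$ are deterministic and independent of $N$. Their value may vary between occurrences.

\subsection{Main results}
Fix $T>0$ and a complete filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\Prob)$ carrying independent $(\F_t)$-Brownian motions $W^0,W^1,\dots$. Only $N\ge\alpha$ is considered, so that \eqref{eq:X} makes sense. The dependence of $X_i$ on $N$ is suppressed.

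\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=\normalfont(A\arabic*)]
\item\label{A1} $\alpha\ge0$ and $\beta\ge\alpha/2$.
\item\label{A2} The initial values $X_1(0),\dots,X_N(0)$ are $\F_0$-measurable and strictly positive.
\item\label{A3} There is a deterministic $\lambda\in M_1(\R_{++})$ such that $d_1(\rho_0^N,\lambda)\to0$ in probability.
\end{enumerate}
\end{assumption}

Condition \ref{A3} is equivalent to the weak convergence of the law of $\rho^N_0$ to $\delta_\lambda$, which is the form used in \cite{CH24}. That paper also imposes conditions on the moments of order $1$ and $1+\zeta$ of the initial values, which we do not need. The notion of solution is the same as there.

\begin{definition}\label{def}
Let $\rho_0$ be an $\F_0$-measurable $M_1(\R_+)$-valued random variable with $\E\langle\rho_0,x\rangle^2<\infty$. A probabilistically strong solution of \eqref{eq:SPDE} starting from $\rho_0$ is a continuous, adapted, $M_1(\R_+)$-valued process $\rho$ such that for each $\varphi\in\mathcal S_0$, almost surely for all $t\in[0,T]$,
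\begin{equation}\label{eq:weak}
\begin{split}
\langle\rho_t,\varphi\rangle=\langle\rho_0,\varphi\rangle
&+\int_0^t\Big(\langle\rho_r,x\rangle\Big\langle\rho_r,\beta\varphi'+\frac\alpha2x\varphi''\Big\rangle+\frac12\langle\rho_r,x^2\varphi''\rangle\Big)\dd r\\
&+\int_0^t\langle\rho_r,x\varphi'\rangle\dd W^0_r .
\end{split}
\end{equation}
\end{definition}

To describe the limit, put $m_\lambda:=\langle\lambda,x\rangle>0$. On an auxiliary probability space with a Brownian motion $B$, consider the square-root diffusion
\begin{equation}\label{eq:V}
\dd V=\beta(1-V)\dd t+\sqrt{\alpha V}\dd B,\qquad V(0)\sim\theta_{1/m_\lambda}\lambda ,
\end{equation}
with $V(0)$ independent of $B$. Let $\nu_t$ be the law of $V(t)$, and define
\begin{equation}\label{eq:rho}
\rho_t:=\theta_{S(t)}\nu_t,\qquad S(t):=m_\lambda\exp\big((\beta-\tfrac12)t+W^0_t\big).
\end{equation}

\begin{theorem}\label{thm}
Under Assumption \ref{ass} the following assertions hold.
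\begin{enumerate}[label=\normalfont(\Roman*)]
\item\label{T1} The system \eqref{eq:X} has a pathwise unique strong solution, and this solution stays in $\R_{++}^N$.
\item\label{T2} The process $\rho$ in \eqref{eq:rho} is a probabilistically strong solution of \eqref{eq:SPDE} starting from $\lambda$. Moreover, pathwise uniqueness holds for \eqref{eq:SPDE}, for every initial condition admitted in Definition \ref{def}.
\item\label{T3} There is an event of probability one on which, simultaneously for all subsequences $(N_k)$,
\begin{equation}\label{eq:iff}
\rho^{N_k}\to\rho\ \text{ in }C([0,T],M_1(\R_+))
\quad\Longleftrightarrow\quad
\rho_0^{N_k}\to\lambda\ \text{ in }M_1(\R_+).
\end{equation}
Consequently, each convergent subsequence of $(\rho^N)$ converges a.s.\ to $\rho$, every subsequence has a further subsequence converging a.s.\ to $\rho$, and the whole sequence converges to $\rho$ in probability.
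\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{T1} is contained in Proposition \ref{prop:finite}. Part \ref{T2} combines Propositions \ref{prop:existence} and \ref{prop:uniqueness}, and part \ref{T3} is Proposition \ref{prop:convergence}.
\end{proof}

\begin{remark}
In \ref{T3}, ``convergent'' means almost surely convergent. For i.i.d.\ initial values with law $\lambda$, the strong law of large numbers and \eqref{eq:iff} show that the whole sequence converges almost surely. Under Assumption \ref{ass} alone this can fail, even for bounded initial values. To see this, take independent events $A_k$ with $\Prob(A_k)=1/k$ and set $X_i(0)=1+\mathbf 1_{A_k}$ for $2^{k-1}\le i<2^k$. Then \ref{A3} holds with $\lambda=\delta_1$, but almost surely $\rho^N_0(\{2\})\ge\frac12$ for infinitely many $N$. So the almost sure statement of \cite{CH24} necessarily concerns subsequences, and \eqref{eq:iff} identifies them.
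\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:proof} contains the proof of Theorem \ref{thm}. Subsection \ref{sec:finite} deals with the stochastic differential equations \eqref{eq:X} and \eqref{eq:V}. Existence and uniqueness for the SPDE are shown in Subsections \ref{sec:existence} and \ref{sec:uniqueness}, and convergence in Subsection \ref{sec:convergence}. The Appendix states the textbook facts about measures and martingales that we use.

\section{The mean-field limit / Proof of Theorem \ref{thm}}\label{sec:proof}

Assumption \ref{ass} is in force throughout this section.

\subsection{The finite-dimensional equations}\label{sec:finite}
We begin with a Lyapunov argument in the manner of Khasminskii \cite{K12}.

\begin{proposition}\label{prop:finite}
Equations \eqref{eq:X} and \eqref{eq:V} have pathwise unique strong solutions, with values in $\R_{++}^N$ and $\R_{++}$ respectively. Furthermore, $\langle\nu_t,x\rangle=1$ for all $t$, and $t\mapsto\nu_t$ is continuous in $M_1(\R_+)$.
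\end{proposition}

\begin{proof}
The coefficients of \eqref{eq:X} are smooth on $\R_{++}^N$. Hence there is a pathwise unique strong solution up to the time at which it has left every compact subset of $\R_{++}^N$. Let $g(y):=y-\log y\ge\max\{1,y/2\}$ and $f(x):=\sum_i g(x_i)$. The sublevel sets of $f$ are compact in $\R^N_{++}$. By It\^o's formula and \ref{A1}, the drift of $f(X)$ is
\[
\beta\sum_{i=1}^N X_i-\Big(\beta-\frac\alpha2\Big)\sum_{i=1}^N\frac{Z_N}{X_i}+\frac{N-\alpha}2\le\kappa f(X),\qquad\kappa:=2\beta+\frac12 .
\]
Stopping $e^{-\kappa t}f(X(t))$ at the first time $\tau_n$ when $f(X)\ge n$ gives
\[
\Prob(\tau_n\le T\mid\F_0)\le e^{\kappa T}f(X(0))/n\to0 .
\]
So the solution exists on $[0,T]$ and stays in $\R^N_{++}$. The same argument applies to \eqref{eq:V}, since the drift of $g(V)$ is $2\beta-\beta V-(\beta-\frac\alpha2)/V\le\kappa g(V)$.

Next,
\[
e^{\beta t}(V(t)-1)=V(0)-1+\int_0^te^{\beta r}\sqrt{\alpha V(r)}\dd B_r
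\]
is a local martingale that is bounded below, so $\E V(t)\le1$. The stochastic integral is therefore a true martingale, and $\E V(t)=1$. Thus $t\mapsto\nu_t$ is weakly continuous with constant mean, and Lemma \ref{lem:measures}\ref{M1} gives continuity in $M_1(\R_+)$.
\end{proof}

\subsection{An explicit solution of the SPDE}\label{sec:existence}

\begin{proposition}\label{prop:existence}
The process $\rho$ in \eqref{eq:rho} solves \eqref{eq:SPDE} in the sense of Definition \ref{def}, with $\rho_0=\lambda$.
\end{proposition}

\begin{proof}
By construction, $\rho_0=\lambda$ and $\rho$ is adapted to the filtration of $W^0$. By Proposition \ref{prop:finite} and Lemma \ref{lem:measures}\ref{M3}, $\rho$ is continuous and $\langle\rho_t,x\rangle=S(t)$. For $\varphi\in\mathcal S_0$ and $s>0$, put $F(t,s):=\E\varphi(sV(t))=\langle\theta_s\nu_t,\varphi\rangle$. Differentiation under the expectation and It\^o's formula for $\varphi(sV)$ give
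\begin{gather*}
s\,\partial_sF=\langle\theta_s\nu_t,x\varphi'\rangle,\qquad
s^2\partial_s^2F=\langle\theta_s\nu_t,x^2\varphi''\rangle,\\
\partial_tF=\Big\langle\theta_s\nu_t,\ \beta(s-x)\varphi'+\frac\alpha2sx\varphi''\Big\rangle .
\end{gather*}
All integrands are bounded and continuous, so $F$ is of class $C^{1,2}$. Since $\dd S=\beta S\dd t+S\dd W^0$, It\^o's formula yields
\[
\dd F(t,S(t))=\Big\langle\rho_t,\ \beta S(t)\varphi'+\frac\alpha2S(t)x\varphi''+\frac12x^2\varphi''\Big\rangle\dd t+\langle\rho_t,x\varphi'\rangle\dd W^0_t .
\]
This is \eqref{eq:weak}.
\end{proof}

\subsection{Pathwise uniqueness for the SPDE}\label{sec:uniqueness}
In this subsection $\rho$ denotes an arbitrary solution. We first compute its mean and the dynamics of its Laplace transform.

\begin{lemma}\label{lem:laplace}
Let $\rho$ be a solution in the sense of Definition \ref{def}. Put $m_t:=\langle\rho_t,x\rangle$ and $L_t(u):=\langle\rho_t,e^{-ux}\rangle$. Then $m_t=m_0\exp((\beta-\frac12)t+W^0_t)$ and, for every $u>0$,
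\begin{equation}\label{eq:L}
\dd L=\Big(\frac12u^2L''-\frac\alpha2mu^2L'-\beta muL\Big)\dd t+uL'\dd W^0,
\end{equation}
where primes denote derivatives in $u$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=x$ or $\varphi(x)=e^{-ux}-1$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near the origin, and set $\varphi_n(x):=\varphi(x)\chi(x/n)$, so that $\varphi_n\in\mathcal S_0$. On $\R_+$ we have, uniformly in $n$,
\[
|\varphi_n|\le Cx,\qquad|\varphi_n'|+|x\varphi_n''|\le C .
\]
Hence the integrands in \eqref{eq:weak} for $\varphi_n$ are bounded by the continuous process $Cm$, and they converge to the integrands for $\varphi$. By dominated convergence for Lebesgue and stochastic integrals \cite[Theorem IV.2.12]{RY99}, \eqref{eq:weak} holds for $\varphi$.

The first choice of $\varphi$ gives $\dd m=\beta m\dd t+m\dd W^0$. The second gives \eqref{eq:L}, because $\langle\rho_t,1\rangle=1$, $\langle\rho_t,xe^{-ux}\rangle=-L_t'(u)$ and $\langle\rho_t,x^2e^{-ux}\rangle=L_t''(u)$.
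\end{proof}

\begin{proposition}\label{prop:uniqueness}
Two solutions $\rho,\widetilde\rho$ of \eqref{eq:SPDE} with the same initial condition and the same Brownian motion are indistinguishable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:laplace}, both solutions have the same mean $m$, and $\E\int_0^Tm_r^2\dd r<\infty$. So the difference $D:=L-\widetilde L$ of their Laplace transforms solves the linear equation \eqref{eq:L}, with $D_0=0$. For $x\ge0$, the numbers $1-e^{-ux}$, $xe^{-ux}$ and $x^2e^{-ux}$ are non-negative and bounded by $\min\{1,ux\}$, $\min\{x,1/u\}$ and $1/u^2$ respectively. Hence
\begin{equation}\label{eq:bounds}
|D|\le\min\{1,mu\},\qquad|D'|\le\min\{m,1/u\},\qquad|D''|\le1/u^2 .
\end{equation}
For fixed $u$, It\^o's formula gives
\begin{equation}\label{eq:key}
\dd(D^2)=\big(u^2J'-2\beta muD^2\big)\dd t+2uDD'\dd W^0,\qquad J:=DD'-\frac\alpha2mD^2 .
\end{equation}
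By \eqref{eq:bounds}, the stochastic integral has a bounded integrand. Moreover, for $0<\eps<1$,
\[
J(1/\eps)\le\eps,\qquad-J(\eps)\le\Big(1+\frac\alpha2\Big)m^2\eps,\qquad\sup_{\eps\le u\le1/\eps}|J'(u)|\le C_\eps(1+m).
\]
Take expectations in \eqref{eq:key}, drop the term containing $\beta$, divide by $u^2$ and integrate over $[\eps,1/\eps]$. By Fubini's theorem,
\[
\E\int_\eps^{1/\eps}\frac{D_t(u)^2}{u^2}\dd u
\le\E\int_0^t\big(J_r(1/\eps)-J_r(\eps)\big)\dd r
\le\eps\,\E\int_0^T\Big(1+\Big(1+\frac\alpha2\Big)m_r^2\Big)\dd r .
\]
Letting $\eps\downarrow0$ shows that, for each $t$, almost surely $D_t\equiv0$. Thus $\rho_t=\widetilde\rho_t$ a.s.\ by Lemma \ref{lem:measures}\ref{M2}. Continuity in $t$ completes the proof.
\end{proof}

\subsection{Convergence of the empirical measures}\label{sec:convergence}
From now on $\rho$ is again given by \eqref{eq:rho}. We separate the size of the market from its shape by setting
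\[
V_i:=\frac{X_i}{Z_N},\qquad\nu^N_t:=\frac1N\sum_{i=1}^N\delta_{V_i(t)},\qquad G^N_t:=\frac1N\sum_{i=1}^N\int_0^t\sqrt{\alpha V_i}\dd W^i .
\]
Then $\rho^N_t=\theta_{Z_N(t)}\nu^N_t$ and $\langle\nu_t^N,x\rangle=1$. The latter identity gives $[G^N]_t=\alpha t/N$. With $\sigma_N:=\sqrt{1-\alpha/N}$, equation \eqref{eq:X} and its average over $i$ read
\[
\dd X_i=Z_N\big(\beta\dd t+\sqrt{\alpha V_i}\dd W^i+\sigma_NV_i\dd W^0\big),\qquad
\dd Z_N=Z_N\big(\beta\dd t+\dd G^N+\sigma_N\dd W^0\big).
\]
In particular, $\dd[Z_N]=Z_N^2\dd t$ and $\dd[X_i,Z_N]=Z_N^2V_i\dd t$. The two second-order terms in It\^o's formula for $X_i/Z_N$ therefore cancel, and we obtain
\begin{gather}
Z_N(t)=Z_N(0)\exp\big((\beta-\tfrac12)t+G^N_t+\sigma_NW^0_t\big),\label{eq:Z}\\
\dd V_i=\beta(1-V_i)\dd t+\sqrt{\alpha V_i}\dd W^i-V_i\dd G^N,\qquad
\dd[V_i]=\Big(\alpha V_i-\frac\alpha NV_i^2\Big)\dd t.\label{eq:Vi}
\end{gather}

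Equation \eqref{eq:Vi} is a small perturbation of \eqref{eq:V}. To compare the two, define for $c>0$
\[
\psi_c(t):=\Big(ce^{-\beta t}+\frac\alpha2\int_t^Te^{\beta(r-t)}\dd r\Big)^{-1},\qquad
h^c_t(x):=\exp\Big(-\psi_c(t)x+\beta\int_0^t\psi_c(r)\dd r\Big).
\]
The function $\psi_c$ solves the Riccati equation $\dot\psi=\beta\psi+\frac\alpha2\psi^2$ on $[0,T]$. Hence $h=h^c$ satisfies
\begin{equation}\label{eq:harmonic}
\partial_th+\beta(1-x)\partial_xh+\frac\alpha2x\,\partial_x^2h=0 .
\end{equation}
Since $\psi_c$ is continuous and strictly positive on $[0,T]$, the functions $h$, $\partial_th$, $\partial_xh$, $x\partial_xh$ and $x^2\partial_x^2h$ are bounded on $[0,T]\times\R_+$.

\begin{lemma}\label{lem:conserved}
For all $c>0$ and $t\in[0,T]$ we have $\langle\nu_t,h^c_t\rangle=\langle\nu_0,h^c_0\rangle$. Moreover, there is an event $\Omega_0$ of probability one on which
\begin{equation}\label{eq:conserved}
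\sup_{t\le T}|G^N_t|\to0\qquad\text{and}\qquad
\sup_{t\le T}\big|\langle\nu^N_t,h^c_t\rangle-\langle\nu^N_0,h^c_0\rangle\big|\to0\quad\text{for all rational }c>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h^c$. By \eqref{eq:harmonic}, $h_t(V(t))$ is a bounded local martingale, which proves the first claim. By \eqref{eq:Vi} and \eqref{eq:harmonic},
\[
\dd\langle\nu^N_t,h_t\rangle=-\frac\alpha{2N}\langle\nu^N_t,x^2\partial_x^2h_t\rangle\dd t
+\frac1N\sum_{i=1}^N\partial_xh_t(V_i)\sqrt{\alpha V_i}\dd W^i_t
-\langle\nu^N_t,x\partial_xh_t\rangle\dd G^N_t .
\]
The drift is bounded by $C/N$. Each of the two martingale terms has quadratic variation at most $C/N$ on $[0,T]$, and so does $G^N$. Lemma \ref{lem:martingales} now gives \eqref{eq:conserved} almost surely for each $c$. Intersecting over rational $c$ yields $\Omega_0$.
\end{proof}

\begin{proposition}\label{prop:convergence}
Assertion \ref{T3} of Theorem \ref{thm} holds, with the event $\Omega_0$.
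\end{proposition}

\begin{proof}
The implication ``$\Rightarrow$'' in \eqref{eq:iff} is trivial. For the converse, fix $\omega\in\Omega_0$ and a subsequence, still indexed by $N$, along which $\rho^N_0\to\lambda$. Then $Z_N(0)\to m_\lambda>0$. It follows from \eqref{eq:Z} and \eqref{eq:conserved} that $Z_N\to S$ uniformly. Lemma \ref{lem:measures}\ref{M3} shows that $\nu^N_0\to\nu_0$ and that
\[
d_1(\rho^N_t,\rho_t)\le|Z_N(t)-S(t)|+S(t)\,d_1(\nu^N_t,\nu_t).
\]
It remains to prove that $\sup_{t\le T}d_1(\nu_t^N,\nu_t)\to0$.

Suppose not. Then along a further subsequence there are times $t_N\to t$ such that $d_1(\nu^N_{t_N},\nu_{t_N})$ stays bounded away from zero. The measures $\nu^N_{t_N}$ have mean one, so by Lemma \ref{lem:measures}\ref{M1} we may assume that they converge weakly to a probability measure $\mu$ on $\R_+$. Since $h^c_{t_N}\to h^c_t$ uniformly, Lemma \ref{lem:conserved} gives, for all rational $c>0$,
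\[
\langle\mu,h^c_t\rangle=\lim_N\langle\nu^N_{t_N},h^c_{t_N}\rangle=\lim_N\langle\nu^N_0,h^c_0\rangle=\langle\nu_0,h^c_0\rangle=\langle\nu_t,h^c_t\rangle .
\]
So the Laplace transforms of $\mu$ and $\nu_t$ agree at the points $\psi_c(t)$, which accumulate at $\psi_1(t)>0$. By Lemma \ref{lem:measures}\ref{M2}, $\mu=\nu_t$. As $\nu^N_{t_N}$ and $\nu_t$ all have mean one, $\nu^N_{t_N}\to\nu_t$ in $M_1(\R_+)$. But also $\nu_{t_N}\to\nu_t$ in $M_1(\R_+)$, which is a contradiction. This proves \eqref{eq:iff}.

If a subsequence of $(\rho^N)$ converges a.s., then so do its initial values. Their limit is $\lambda$ by \ref{A3}, so the subsequence converges a.s.\ to $\rho$. Also by \ref{A3}, every subsequence has a further subsequence along which $\rho^N_0\to\lambda$ a.s., and hence $\rho^N\to\rho$ a.s. This last property is equivalent to convergence of the whole sequence in probability.
\end{proof}

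\section{Appendix}

\subsection{Appendix A: Probability measures on the half-line}

\begin{lemma}\label{lem:measures}\leavevmode
\begin{enumerate}[label=\normalfont(\Roman*)]
\item\label{M1} A sequence converges to $\mu$ in $M_1(\R_+)$ if and only if it converges weakly to $\mu$ and its means converge to the mean of $\mu$. A sequence with bounded means has a subsequence converging weakly to a probability measure on $\R_+$.
\item\label{M2} Two probability measures on $\R_+$ are equal if their Laplace transforms agree on a set with an accumulation point in $\R_{++}$.
\item\label{M3} For $s,s'>0$ and $\mu,\mu'\in M_1(\R_+)$,
\[
d_1(\theta_s\mu,\theta_{s'}\mu')\le|s-s'|\langle\mu,x\rangle+s'd_1(\mu,\mu').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of \ref{M1} is \cite[Theorem 6.9]{V09}. The second follows from Markov's inequality and Helly's selection theorem. For \ref{M2}, Laplace transforms are analytic on $\R_{++}$ and determine the measure \cite[Section XIII.1]{F71}. For \ref{M3}, integrate $|sy-s'y'|\le|s-s'|y+s'|y-y'|$ against an optimal coupling of $\mu$ and $\mu'$.
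\end{proof}

\subsection{Appendix B: Martingales with small quadratic variation}

\begin{lemma}\label{lem:martingales}
Let $M^N$ be continuous local martingales with $M^N_0=0$ and $[M^N]_T\le C/N$. Then $\sup_{t\le T}|M^N_t|\to0$ almost surely.
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\E\sup_{t\le T}|M^N_t|^4\le C/N^2$. Hence $\sum_N\sup_{t\le T}|M_t^N|^4$ is almost surely finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT25} G.~Auricchio and G.~Toscani. Energy distance and evolution problems: a promising tool for kinetic equations. arXiv:2510.09123, 2025.

\bibitem{CG19} M.~Coghi and B.~Gess. Stochastic nonlinear Fokker--Planck equations. \emph{Nonlinear Anal.}, 187:259--278, 2019.

\bibitem{CH24} C.~Cuchiero and F.~Huber. Polynomial interacting particle systems and non-linear SPDEs for market capitalization curves. arXiv:2404.10744, 2024.

\bibitem{CM25} C.~Cuchiero and J.~M\"oller. Polynomial McKean--Vlasov SDEs. arXiv:2502.19203, 2025.

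\bibitem{DFS03} D.~Duffie, D.~Filipovi\'c, and W.~Schachermayer. Affine processes and applications in finance. \emph{Ann. Appl. Probab.}, 13:984--1053, 2003.

\bibitem{F51} W.~Feller. Two singular diffusion problems. \emph{Ann. of Math.}, 54:173--182, 1951.

\bibitem{F71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{F02} E.~R. Fernholz. \emph{Stochastic Portfolio Theory}. Springer, 2002.

\bibitem{FK05} R.~Fernholz and I.~Karatzas. Relative arbitrage in volatility-stabilized markets. \emph{Ann. Finance}, 1:149--177, 2005.

\bibitem{GTW95} E.~Gabetta, G.~Toscani, and B.~Wennberg. Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation. \emph{J. Stat. Phys.}, 81:901--934, 1995.

\bibitem{HL17} B.~Hambly and S.~Ledger. A stochastic McKean--Vlasov equation for absorbing diffusions on the half-line. \emph{Ann. Appl. Probab.}, 27:2698--2752, 2017.

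\bibitem{K12} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, second edition, 2012.

\bibitem{P11} S.~Pal. Analysis of market weights under volatility-stabilized market models. \emph{Ann. Appl. Probab.}, 21:1180--1213, 2011.

\bibitem{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{S13} M.~Shkolnikov. Large volatility-stabilized markets. \emph{Stochastic Process. Appl.}, 123:212--228, 2013.

\bibitem{TT17} M.~Torregrossa and G.~Toscani. Wealth distribution in presence of debts. A Fokker--Planck description. arXiv:1709.09858, 2017.

\bibitem{V09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
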